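# Slow Switching in Globally Coupled Oscillators: Existence of the Loop and Attraction Uniform in the Population Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slow switching in globally coupled oscillators is attributed to a heteroclinic loop between two clustered states. In large populations, the evidence for the connections has been numerical. We give three proofs. First, the loop exists in all sufficiently large populations for a class of coupling functions that includes the original example of Hansel, Mato and Meunier. The usual hypothesis that one saddle attracts the whole unstable manifold of the other is false there. Second, for an open class of nearly sinusoidal coupling functions and every even $N\ge4$, every initial condition with distinct phases near the balanced two-cluster state switches forever, with geometrically growing residence times. The size of this neighborhood is independent of $N$. Third, the switching persists for limit-cycle oscillators with amplitude degrees of freedom and delayed coupling, below a coupling threshold that is also independent of $N$.

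## I. Introduction

Identical oscillators with all-to-all coupling are a basic model of collective rhythms in physics, chemistry and biology [1]. Such a population need not settle into any steady pattern. Hansel, Mato and Meunier [2] simulated phase oscillators with the coupling function

$$\Gamma(x)=-\sin(x+1.25)+0.25\sin 2x \tag{1}$$

and found two groups that take turns in the lead. They explained this *slow switching* by a heteroclinic loop between two saddles. Kori and Kuramoto [3] traced the robustness of the loop to invariant subspaces, and observed that delayed coupling produces it in vector models. Their existence argument rests on two hypotheses, called (X) and (Y), which say that each saddle attracts the entire unstable manifold of the other. These were supported by simulation.

Later work gave detailed bifurcation diagrams for $N=3,4$ [4,5] and heteroclinic networks for $N=5$ [6]. Slow switching has also been studied with pulse coupling [7] and near a Hopf bifurcation [8]. Clusella, Politi and Rosenblum [9] analyzed the average contraction rate along the loop and simulated thousands of oscillators. Bick [10] proved the existence of heteroclinic cycles in a different setting, with several small populations and nonpairwise interactions. Fiedler, Haugland, Kemeth and Krischer [11] described the migration of single "rebel" oscillators between large clusters in a cubic gradient system, where cycles cannot occur. To our knowledge, neither the loop of Refs. [2,3] nor its attractivity has been established for a large population with smooth coupling.

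Section II fixes the notation. In Sec. III we construct the loop for large $N$, including for the function (1), and show that (X) and (Y) fail. This failure also puts the standard stability theory of heteroclinic cycles [12] out of reach. Section IV replaces it, for nearly sinusoidal coupling, by a direct analysis of the breakup of a cluster. In Sec. V we deduce perpetual switching from a neighborhood whose size does not depend on $N$. Section VI extends this result to vector models with delay.

## II. Two-cluster states in the phase model

In a rotating frame and with rescaled time, the phase model is

$$\dot\psi_i=\frac1N\sum_{j=1}^N g(\psi_i-\psi_j),\qquad g=\Gamma-\Gamma(0).\tag{2}$$

Here $g$ is smooth and $2\pi$-periodic, with even and odd parts $g_e$ and $g_o$. We identify configurations that differ by a common rotation. All oscillators obey the same time-dependent scalar equation. Hence their cyclic order is preserved, equal phases stay equal, and distinct phases stay distinct.

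Divide the population into a group $A$ and its complement $B=A^c$, and put $p=|A|/N$. If both are point clusters and $A$ is ahead by $x\in(0,2\pi)$, then

$$\dot x=f_p(x)=(1-p)g(x)-pg(-x)=2g_e(x)[P(x)-p],\qquad P=\frac12+\frac{g_o}{2g_e}.\tag{3}$$

We always assume $g'(0)>0$ and $g_e>0$ on $(0,2\pi)$. Then $P(0+)=+\infty$ and $P(2\pi-x)=1-P(x)$. Let $p_{\min}$ be the minimum of $P$ on $(0,\pi]$. For $p\ge p_{\min}$, let $\Delta=\Delta(p)$ be the smallest positive zero of $f_p$.

We write $S(A)$ for the state in which $A$ leads $B$ by $\Delta(p)$. In the same coordinate, $S(B)$ is the point $x=2\pi-\Delta(1-p)$. The eigenvalues of $S(A)$ are [2,3]

$$\lambda_1=pg'(0)+(1-p)g'(\Delta),\quad \lambda_2=(1-p)g'(0)+pg'(-\Delta),\quad \lambda_3=f_p'(\Delta).\tag{4}$$

They belong to the splitting of $A$, the splitting of $B$, and the distance between the clusters. Note that $\lambda_1+\lambda_2=g'(0)+\lambda_3$.

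We are interested in the case where $\lambda_1>0$ and $\lambda_2,\lambda_3<0$ at both states. Let $\mathcal I(A)$ be the invariant subspace on which $B$ is a point cluster, with coordinates $x_j=\psi_j-\psi_B$ for $j\in A$. It contains the unstable manifold $W^u(S(A))$, and $S(B)$ is a sink within it. A connection from $S(A)$ to $S(B)$ therefore survives small symmetric perturbations, as observed in Ref. [3]. The question is whether one exists.

## III. Existence of the heteroclinic loop

We make two assumptions, each about functions of one variable.

**(a)** For some $\Delta_*\in(0,\pi)$, we have $P'<0$ on $(0,\Delta_*)$ and $P'>0$ on $(\Delta_*,\pi)$. Moreover $p_{\min}=P(\Delta_*)>0$.

**(b)** For $p_{\min}\le p\le1-p_{\min}$ and $\Delta=\Delta(p)$, the function
$$U_p(x)=(1-p)g(x)+p[g(x-\Delta)-g(-\Delta)]$$
vanishes only at $0$ and $\Delta$ modulo $2\pi$, and $U_p'(0)<0<U_p'(\Delta)$.

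Condition (b) says that a test oscillator released near the leading cluster ends up in the trailing one. Since $\lambda_1=U_p'(\Delta)$ and $\lambda_2=U_p'(0)$, the eigenvalues have the signs required above whenever $p_{\min}<p<1-p_{\min}$.

**Theorem 1.** *Assume (a) and (b), and let $\eta>0$. For all sufficiently large $N$ and every $A$ with $p_{\min}+\eta\le p\le1-p_{\min}-\eta$, there are heteroclinic orbits from $S(A)$ to $S(B)$ and from $S(B)$ to $S(A)$. However, $W^u(S(A))$ also contains an orbit that converges to a different two-cluster state, so (X) and (Y) are false. The function (1) satisfies (a) and (b).*

*Proof.* We build the connection by adding one oscillator at a time. The single-oscillator transfers are analogous to the rebel orbits of Ref. [11].

Split $A$ into a core of weight $p-q$ at position $x$ and a small cluster of weight $q$ at position $z$, with $0<x<z<2\pi$. On this invariant plane, $\dot x=U(x)$ and $\dot z=U(z)$, where

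$$U(\zeta)=(1-p)g(\zeta)+p[g(\zeta-x)-g(-x)]+O(q)\quad\text{in }C^1.\tag{5}$$

In particular $\dot x=f_p(x)+O(q)$. By (b) and compactness there is $\epsilon>0$ with the following two properties, valid whenever $\bar p\in[p_{\min},1-p_{\min}]$, $|p-\bar p|\le\epsilon$ and $q\le\epsilon$.

**(T1)** If $x$ stays within $\epsilon$ of $\Delta(\bar p)$ for all large $t$, then $z\to2\pi$.

**(T2)** If $x$ stays within $\epsilon$ of $2\pi-\Delta(1-\bar p)$ for all large $t$, then $z-x\to0$.

In the first case $U$ is $C^1$-close to $U_{\bar p}$. The gap $z-x$ grows exponentially while it is small, then $\dot z$ is bounded below, and finally $2\pi-z$ decays exponentially. In the second case $U$ is close to $U_{1-\bar p}(\cdot-x)$, and the three stages occur in reverse.

*Step 1: the smallest group.* Take $\eta_0\le\eta/2$ small. For large $N$ we can choose a group and a core with
$$p-p_{\min}\in[\eta_0,2\eta_0],\qquad p_{\min}-(p-q)\in[\eta_0,2\eta_0].$$
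Follow the unstable branch of $S(A)$ with $z>x$. Along it $\dot x=f_{p_{\min}}(x)+O(\eta_0)$. By (a), $f_{p_{\min}}$ is positive on $(0,2\pi-\Delta(1-p_{\min}))$ except at $\Delta_*$, and changes sign at the right endpoint.

For small $\eta_0$, the coordinate $x$ starts in $[\Delta_*-\epsilon,\Delta_*+\epsilon]$ and cannot leave this interval to the left. It cannot stay there forever. Otherwise (T1) would give $\dot x=f_{p-q}(x)+o(1)$, whereas $f_{p-q}$ is strictly positive there. So $x$ leaves to the right and increases until it is trapped near $2\pi-\Delta(1-p_{\min})$. By (T2) the two parts of $A$ merge. Then $\dot x=f_p(x)+o(1)$, and the orbit converges to $S(A^c)$.

*Step 2: moving one oscillator.* Let $A=A'\cup\{k\}$, where both sets have weights in $[p_{\min}+\eta_0,1-p_{\min}-\eta_0]$. Take $A'$ as the core, so that $q=1/N$. The zeros $\Delta(p)$ and $2\pi-\Delta(1-p)$ of $f_p$ are uniformly attracting on this range. For large $N$, small fixed intervals around them therefore trap $x$. Properties (T1) and (T2) now give two orbits:
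$$S(A)\to S(A'),\qquad S(A'^{\,c})\to S(A^c).$$
The first is the unstable branch with $z>x$, and it disproves (X) and (Y). The second is the unstable branch with $z<2\pi$.

*Step 3: induction.* Suppose that $\mathcal I(A')$ contains an orbit $\mathcal O$ from $S(A')$ to $S(A'^{\,c})$. We work in $\mathcal I(A)$, where $\mathcal I(A')$ is the face $z=x_k=2\pi$. Let $\Pi$ be the plane on which $A'$ is a point cluster. The local stable manifold of $S(A')$ is an open piece of $\Pi$.

Along an orbit in $\Pi$, the variational equation acts as a scalar on the complementary space of zero-sum displacements of $A'$. On the first orbit of Step 2 this scalar tends to $\lambda_1>0$ as $t\to-\infty$. These displacements are therefore tangent to $W^u(S(A))$. Hence $W^u(S(A))$ meets the stable manifold of $S(A')$ transversally.

The inclination lemma [13] states that a disc transverse to the stable manifold of a hyperbolic equilibrium accumulates, under the flow, on every compact part of the unstable manifold. So $W^u(S(A))$ contains points with $z<2\pi$ arbitrarily close to $\mathcal O$, and hence to $S(A'^{\,c})$. This last saddle has local stable manifold $z=2\pi$ and a one-dimensional unstable manifold. Our points follow its branch $z<2\pi$, which is the second orbit of Step 2, into the basin of the sink $S(A^c)$.

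Starting from Step 1, we reach every $A$ in the stated range. Applying the result to $B$ closes the loop.

*Step 4: the function (1).* Put $\alpha=1.25$, so that $0.315<\cos\alpha<0.316$ and $\sin\alpha>0.948$. With $a_\pm=\frac12\pm\cos\alpha$ and $\nu=\tan(x/2)$,
$$g_e=(1-\cos x)\sin\alpha,\qquad g'(0)=a_->0,\qquad 2P-1=\frac{a_--a_+\nu^2}{\nu(1+\nu^2)\sin\alpha}.$$
The derivative $P'$ has the sign of $a_+\nu^4-(a_++3a_-)\nu^2-a_-$. This polynomial has exactly one positive root, and it is positive at $\nu^2=2$. Hence $\cos^2(\Delta_*/2)>1/3$. Also $1-2p_{\min}\le a_+/(2\sin\alpha)<0.44$. This proves (a).

The trigonometric polynomial $U_p$ has degree two and vanishes at $0$ and $\Delta$. With $\xi=x-\Delta/2$, comparison of Fourier coefficients gives
$$U_p(x)=\sin\frac x2\,\sin\frac{x-\Delta}2\,\big[k_0-\cos\Delta\sin\xi+(2p-1)\sin\Delta\cos\xi\big],$$
$$k_0=2\sin\alpha\cos\frac\Delta2+2(2p-1)\sin\frac\Delta2\Big(\cos^2\frac\Delta2-\cos\alpha\Big).$$
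Since $|2p-1|<0.44$ and $\cos^2(\Delta/2)>1/3>\cos\alpha$, we have $k_0>1.45\cos(\Delta/2)$.

If $\Delta\le\pi/2$, then $k_0>1$, while the oscillating part of the bracket has amplitude at most $1$. If $\pi/2<\Delta\le\Delta_*$, then $k_0>0.83$, while that amplitude is at most $(1/9+0.44^2)^{1/2}<0.56$. In both cases the bracket is positive, which proves (b). ∎

## IV. Breakup and regrouping of a cluster

Theorem 1 shows why attraction is delicate. An orbit leaving $S(A)$ may linger for an arbitrarily long time near other saddles, so continuous dependence on initial data cannot control it. We now obtain estimates that do not depend on the duration of the transit.

Consider coupling functions

$$g(x)=1-\cos x+\delta h(x),\qquad h(0)=0,\tag{6}$$

where $\delta>0$ is small and the odd part $h_o$ satisfies the following conditions.

**(c)** $h_o$ has exactly one zero $\Delta_0$ in $(0,\pi)$, and $h_o'(0)>0$, $h_o'(\Delta_0)<0$, $h_o'(\pi)>0$.

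**(d)** $h_o'(0)+h_o'(\Delta_0)<0$.

Condition (d) is the contraction criterion of Refs. [2,9], and it is used only from Theorem 3 onward. An example is the family $-\sin(x+\alpha)+r\sin2x$ of Ref. [2], with $r$ small, $\cos\alpha=2\mu r$ and $0<\mu<1$. After division by $\sin\alpha$ it has $h=2\sin x(\cos x-\mu)$, which satisfies both conditions.

We take

$$N\ge4,\qquad |1-2p|\le\delta^2.\tag{7}$$

This can be met for every even $N\ge4$ and every odd $N\ge\delta^{-2}$.

In this section $c$, $C$ and $O(\cdot)$ depend only on $h$. They, and the smallness threshold for $\delta$, can be chosen uniformly on a $C^3$ neighborhood of $h$. No constant depends on $N$.

We have $g_e=(1+O(\delta))(1-\cos x)$ and $f_p/\delta=h_o+O(\delta)$ in $C^1$. Hence $f_p$ has exactly three zeros in $(0,2\pi)$, within $O(\delta)$ of $\Delta_0$, $\pi$ and $2\pi-\Delta_0$. Moreover $c\delta\le\frac12-p_{\min}\le C\delta$, $\lambda_3<0$, and

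$$\lambda_{1,2}=\pm\tfrac12\sin\Delta_0+O(\delta),\qquad \lambda_1+\lambda_2=\delta[h_o'(0)+h_o'(\Delta_0)]+O(\delta^2).\tag{8}$$

For later use we allow an additional field, common to all oscillators:

$$\dot\psi_i=\frac1N\sum_jg(\psi_i-\psi_j)+E(\psi_i,t),\qquad \|E(\cdot,t)\|_{C^3}\le\varepsilon.\tag{9}$$

The field $E$ is continuous in $t$ and may depend on the solution and its past. We always take $\varepsilon\le\delta^2$, and below a threshold depending on $h$ and $\delta$.

Call a group *nondegenerate* if its phases are pairwise distinct. When $\varepsilon=0$ we require only that fewer than $Np_{\min}$ of its members share any one phase. This property is preserved in time.

Let $A$ and $B$ occupy disjoint arcs, of lengths $d_A$ and $d_B$. We measure all phases $x_j$ from the rear end of $B$, so that $0<x_j<2\pi$ for $j\in A$. Brackets $\langle\cdot\rangle$ denote averages over $A$. Put
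$$\bar x=\langle x\rangle,\qquad y_j=-\cot\frac{x_j}2,\qquad v=\max_Ay_j-\min_Ay_j.$$
Then $d_A\le2v$. The coordinate $y$ is suggested by the Möbius structure of purely sinusoidal coupling [14,15]. Finally, put $w=\delta^{2/3}$ and $r_*=\frac14\min(\Delta_0,\pi-\Delta_0)$.

**Lemma.** *Assume (c) and (7), and fix a small $\delta$. There is $\theta>0$ such that, for every sufficiently small $v_0>0$, there are $\beta_1,M>0$ with the following property. Suppose that $A$ is nondegenerate and that at time $t_1$*
$$v=v_0,\qquad |\bar x-\Delta_0|\le r_*,\qquad d_B\le\beta_1.$$
*Then $v$ returns to $v_0$ at a finite first time $t_2>t_1$. On $[t_1,t_2]$ the product $d_Bv$ stays within a factor $M$ of its initial value. At the return,*
$$\pi+w\le\bar x(t_2)\le2\pi-\theta/2.$$

*Proof.* Every oscillator obeys $\dot x=U(x)$, where

$$U(x)=R_c(1-\cos x)-R_s\sin x+\delta U_1(x),\qquad R_c+iR_s=\frac1N\sum_{j=1}^Ne^{ix_j}.\tag{10}$$

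Here $U_1(0)=0$ and $\|U_1\|_{C^3}\le C$.

*Step 1: the population stays away from synchrony.* Choose $0<\sigma\le\Delta_0/2$ so that $g'\ge g'(0)/2$ on $[-\sigma,\sigma]$. Let $\|x\|$ be the distance from $x$ to $2\pi\mathbb Z$, and put
$$D=\frac1N\sum_j\min(\|x_j\|,\sigma).$$
Then $U'=g'+O(D/\sigma+\varepsilon)$. So there is $\theta\in(0,\sigma/4)$, depending on $\delta$, such that $D\le\theta$ implies $U'>0$ on $[-\sigma,\sigma]$. In that case $D$ is nondecreasing. Since $D(t_1)\ge p\sigma>\theta$, we have $D\ge\theta$ at all later times.

Put $d_*=\min(\delta^2,\theta/2)$. For now, let $t_2\le\infty$ be the first time after $t_1$ at which $v=v_0$ or $d_B=d_*$. All statements below refer to the interval up to $t_2$. On it,

$$\text{some }j\in A\text{ has }\|x_j\|\ge\theta,\qquad R_c+iR_s=\tfrac12\big(1+\langle e^{ix}\rangle\big)+O(\delta^2).\tag{11}$$

*Step 2: a nearly monotone quantity.* Write $U_1=U_1'(0)\sin x+(1-\cos x)Q(x)$, where $\|Q\|_{C^1}\le C$. Since $dy/dx=1/(1-\cos x)$,
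$$\dot y=R_c-U'(0)\,y+\delta Q(x).$$
For $i,j\in A$ with $y_i>y_j$, put $v_{ij}=y_i-y_j$ and $\Phi_{ij}=(y_i+y_j)/(2v_{ij})$. We claim that

$$\frac{\dot v_{ij}}{v_{ij}}=-U'(0)+O\big(\delta\min(1,v_{ij}^{-1})\big),\qquad \dot\Phi_{ij}=\frac{R_c+O(\delta)}{v_{ij}}.\tag{12}$$

The first formula follows from $x_i-x_j\le\min(2v_{ij},2\pi)$. The second needs, in addition, $|\Phi_{ij}|(x_i-x_j)\le2\pi$. This is clear if $|\Phi_{ij}|\le1$. Otherwise $|y|\ge|\Phi_{ij}|v_{ij}/2$ on $[y_j,y_i]$, and $dx/dy=2/(1+y^2)\le1/|y|$ gives $x_i-x_j\le2/|\Phi_{ij}|$.

Two consequences will be used. First, if $v\le\delta$ and $\bar x$ lies in a fixed compact subinterval of $(0,\pi)$, then

$$\dot v/v=\tfrac12\sin\bar x+O(\delta)>0.\tag{13}$$

In particular $v>v_0$ on $(t_1,t_2)$. Second, call a time *critical* if $R_c\le L\delta$, where $L$ is a large constant. At all other times,

$$\dot\Phi_{ij}\ge\delta/v_{ij},\qquad U(\pi)=2R_c+O(\delta)>0.\tag{14}$$

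Steps 3 and 4 show that the critical times have bounded total length.

*Step 3: the antiphase state is avoided.* Let $u=\bar x-\pi$ and $s^2=\langle(x-\bar x)^2\rangle$. Let $m$ be the position of a fixed median oscillator of $A$, and put
$$\Sigma=\big\langle\min(|x-m|,\tfrac12)^2\big\rangle.$$
Since $|m-\bar x|\le s$, we have $s^2/(4\pi)^2\le\Sigma\le2s^2$. The function $\Sigma$ is Lipschitz in time, and statements about its derivative hold almost everywhere.

Fix a small constant $\gamma\le r_*$ and consider the region $\mathcal R=\{|u|\le\gamma,\ \Sigma\le\delta^{5/6}\}$. Averaging the equations of motion over $A$ gives
$$\dot u=\langle f_p(x)\rangle+p\,\langle\langle g_e(x-x')\rangle\rangle+O(\delta^2),$$
where the double bracket is an average over pairs in $A$. The first term equals $\delta h_o(\pi+u)+O(\delta s^2+\delta^2)$. The second is at most $Cs^2$. In $\mathcal R$ it is also at least $cs^2$. Indeed, at least half of the $x'$ satisfy $|x'-\pi|\le1$, and for these $g_e(x-x')\ge c(x-x')^2$ for all $x\in(0,2\pi)$. Thus, in $\mathcal R$,

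$$\dot u=\Theta_1\Sigma+\Theta_2\,\delta u+O(\delta^2),\qquad c\le\Theta_1,\Theta_2\le C.\tag{15}$$

By (10) and (11), we have $U'(x)=\frac12\sin u\cos x+O(u^2+\delta^{5/6})$ in $\mathcal R$. If $|u|\ge w$, then $U'$ has the sign of $-u$ on $|x-\pi|\le1$. This interval contains every $x$ with $|x-m|\le\frac12$, and only those $x$ contribute to $\dot\Sigma$. Therefore

$$|\dot\Sigma|\le C(|u|+\delta^{5/6})\Sigma,\qquad u\dot\Sigma\le0\ \text{ if }|u|\ge w.\tag{16}$$

Let $\chi(u)$ equal $1$ for $u\le-w$ and decrease linearly to $\frac12$ at $u=w$. For a small constant $\kappa$, define the open set
$$\mathcal F=\{-\gamma<u<w,\ \Sigma<\kappa\delta\chi(u)\}.$$
The orbit starts outside $\mathcal F$. It cannot enter through any part of the boundary:

- On the side $u=-\gamma$, Eq. (15) gives $\dot u<0$ if $\kappa$ is small.
- On the side $u=w$, it gives $\dot u>0$, because $\delta w\gg\delta^2$.
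- Near the flat part of the top, $\dot\Sigma\ge0$ by (16).
- Near the sloping part, $\dot u\ge c\Sigma$ and $|\dot\Sigma|\le Cw\Sigma$. The slope $\kappa\delta/(4w)$ is much larger than $w$, so $\Sigma-\kappa\delta\chi(u)$ increases.

Hence the orbit never lies in $\mathcal F$. By (15), there is then a constant $\gamma_1\in(0,\gamma)$ such that along the orbit

$$\dot u\ge c(\Sigma+\delta w)\quad\text{whenever }|u|\le\gamma_1,\ \Sigma\le\delta^{5/6}.\tag{17}$$

For $u\ge w$ this is immediate. For $u<w$ it follows from $\Sigma\ge\kappa\delta/2$, once $\gamma_1$ is small compared with $\kappa$.

*Step 4: the critical times form part of a single short passage.* At a critical time, (11) gives $\langle1+\cos x\rangle\le C\delta$, and hence $u^2+s^2\le C\delta$. Follow the orbit forward and backward from this time, as long as $|u|\le\gamma_1$ and $\Sigma\le\delta^{5/6}$.

By (17), $u$ is increasing and $|d\Sigma/du|\le C(|u|+\delta^{5/6})$. So $\Sigma\le C\delta$ while $|u|\le C\sqrt\delta$. Beyond that range, (16) shows that $\Sigma$ does not grow with $|u|$. Thus $\Sigma\le C\delta$ throughout, and the constraint on $\Sigma$ is never reached.

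Every critical time therefore belongs to a *passage*: a time interval on which $u$ rises from $-\gamma_1$ to $\gamma_1$, unless it is cut short at $t_2$. Its duration is at most $C/(\delta w)$. Distinct passages are disjoint.

By Chebyshev's inequality, the fraction of $A$ beyond $\pi$ is at most $C\delta$ when a passage begins and at least $1-C\delta$ when it is completed. Between consecutive passages there are no critical times, so by (14) this fraction cannot decrease. Hence there is at most one passage.

*Step 5: the other cluster stays narrow.* Let $\Phi$ refer to the two extreme members of $A$. By (11) and $v\ge v_0$,
$$|\Phi|\le\tfrac12+v_0^{-1}\cot(\theta/2).$$
We have $\dot\Phi\ge\delta/v$ at noncritical times, and $|\dot\Phi|\le C/v_0$ at all times. Step 4 therefore gives

$$\int_{t_1}^{t_2}\frac{dt}{v}\le M_1,\tag{18}$$

where $M_1$ depends only on $h$, $\delta$ and $v_0$.

If $d_B=0$, it remains zero. Otherwise $\frac{d}{dt}\ln d_B=U'(0)+O(d_B)$. Adding (12) cancels the term $U'(0)$:
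$$\Big|\frac d{dt}\ln(d_Bv)\Big|\le\frac Cv\qquad\text{as long as }d_Bv\le1.$$
Take $M=e^{CM_1}$ and choose $\beta_1$ with $M\beta_1<d_*$. Then $d_Bv$ stays within a factor $M$ of its initial value, and $d_B$ never reaches $d_*$.

*Step 6: the return time is finite.* Suppose $t_2=\infty$. A positive function with bounded logarithmic derivative and integrable reciprocal tends to infinity. Hence $v\to\infty$ and $d_B\to0$. Eventually there are no critical times. By (14), each $y_j$ eventually has a fixed sign, and each $\Phi_{ij}$ is increasing.

If all $y_j$ are positive, then $\Phi>\frac12$ and $\min_A y_j=(\Phi-\frac12)v\to\infty$. This contradicts (11).

Otherwise let $y_k$ be the largest negative value. For any $j\in A$ with $y_j\ne y_k$, the quantity $\Phi$ of the pair $j,k$ is below $\frac12$. By (14), $1/|y_j-y_k|$ is integrable, so $|y_j-y_k|\to\infty$. If $y_j<y_k$, this gives $y_j\to-\infty$. If $y_j>0$, it gives $y_j=(\Phi_{jk}+\frac12)v_{jk}\to+\infty$, since the first factor is positive and increasing.

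Thus every oscillator not coinciding with $k$ approaches $B$. If $q$ is the weight of those coinciding with $k$, then
$$\dot x_k=f_q(x_k)+O(\varepsilon)+o(1).$$
By (11), $x_k$ eventually stays in $[\theta,\pi]$. If $\varepsilon=0$, then $q<p_{\min}$, so $f_q>0$ on this interval. If $\varepsilon>0$, then $q\le\frac14$, so $f_q\ge c\theta^2\gg\varepsilon$. Either way $x_k$ must leave the interval, a contradiction.

*Step 7: the group returns behind $B$.* At $t_2$ we have $\dot v\le0$, $d_A\le2v_0$ and $\Sigma\le4v_0^2<\kappa\delta/2$. Since the orbit is outside $\mathcal F$, either $u\le-\gamma$ or $u\ge w$.

Suppose $u\le-\gamma$. Then all of $A$ lies below $\pi$, so no passage has occurred. Hence $\Phi(t_2)>\Phi(t_1)$. Since $v$ has the same value at both times, $\bar x(t_2)\ge\bar x(t_1)-4v_0\ge\Delta_0/2$. Now (13) gives $\dot v>0$, a contradiction.

So $\bar x(t_2)\ge\pi+w$. The upper bound follows from (11) when $2v_0\le\theta/2$. ∎

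## V. Slow switching

We first state what remains true of (X) and (Y).

**Theorem 2.** *Consider (2) with the coupling (6). Assume (c) and (7), and let $\delta$ be small. Every orbit in $W^u(S(A))$ on which fewer than $Np_{\min}$ members of $A$ share any one phase converges to $S(B)$. The same holds with $A$ and $B$ exchanged. In particular, the heteroclinic loop exists for every even $N\ge4$.*

For even $N$ and $p=\frac12$, it follows that (X) and (Y) hold when $N\le c/\delta$. They fail when $N\ge C/\delta$. Indeed, in the plane (5) with $q=1/N$, the core then cannot pass a fixed point of $(\Delta_0,\pi)$, where $f_p\le-c\delta$.

Attraction does not suffer from this failure. Put $\varrho(p)=-\lambda_2/\lambda_1$. By (8) and (d), $\varrho(p)$ and $\varrho(1-p)$ both exceed $1+c\delta$, and
$$\varrho_*=\varrho(p)\varrho(1-p)=1+\frac{4\delta\,|h_o'(0)+h_o'(\Delta_0)|}{\sin\Delta_0}+O(\delta^2).$$

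**Theorem 3.** *Assume (c) and (d), and fix a small $\delta$. There are $\beta,\varepsilon_0>0$, independent of $N$, with the following property. Let (7) hold and $\varepsilon\le\varepsilon_0$. Take any solution of (9) whose initial phases are each within $\beta$ of those of $S(A)$, with both groups nondegenerate. Then:*

1. *The solution makes infinitely many successive visits, of durations $T_0,T_1,\dots$, alternately to small neighborhoods of $S(A)$ and $S(B)$.*
2. *$T_n\to\infty$, and $T_{n+2}=[\varrho_*+O(\varepsilon)]\,T_n+O(1)$ for $n\ge1$.*
3. *The time-averaged distance to the saddle during the $n$th visit is $O(T_n^{-1}+\varepsilon)$.*
4. *$\min(d_A,d_B)\to0$ as $t\to\infty$.*

*The implied constants depend only on $h$ and $\delta$.*

For the phase model (2) itself, $\varepsilon=0$. The orbit then accumulates on both saddles, and $T_{n+2}/T_n\to\varrho_*$. The initial conditions covered include all those with distinct phases, an open set of full measure in the $\beta$-neighborhood.

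*Proof of Theorems 2 and 3.* From here on, constants may depend on $\delta$. Put $\xi=\bar x-\Delta(p)$ and $e=d_A+d_B+|\xi|$. Near $S(A)$,

$$\frac{d\ln d_A}{dt}=\lambda_1+O(e+\varepsilon),\quad \frac{d\ln d_B}{dt}=\lambda_2+O(e+\varepsilon),\quad \dot\xi=\lambda_3\xi+O(\xi^2+d_A+d_B+\varepsilon).\tag{19}$$

Choose $r_0\le r_*/2$ and then $r_1$ so small that the following holds in the box $|\xi|\le r_0$, $d_A,d_B\le r_1$. The first rate is at least $\lambda_1/2$, the second is at most $\lambda_2/2$, and
$$\frac{d|\xi|}{dt}\le\tfrac12\lambda_3|\xi|+C(d_A+d_B+\varepsilon),$$
with a negative right side at $|\xi|=r_0$. Use the same sizes at $S(B)$.

*Visits.* A visit begins in this box with $v<v_0$, where $2v_0\le r_1$, and ends when $v=v_0$. The orbit cannot leave the box earlier. During the visit, $d_A$ grows exponentially but stays bounded, and $d_B$ decays exponentially. Integrating the inequality for $|\xi|$, and measuring time from the start of the visit, we obtain

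$$\int_0^t e\,dt'\le C(1+\varepsilon t).\tag{20}$$

Let $\ell=-\ln d_A(0)$. At the end of the visit $d_A$ is comparable to $v_0$. By (19) and (20), the duration $T$ and the final width of $B$ satisfy

$$T=[\lambda_1^{-1}+O(\varepsilon)]\ell+O(1),\qquad \ln\frac{d_B(0)}{d_B(T)}=[\varrho(p)+O(\varepsilon)]\ell+O(1).\tag{21}$$

*Transits.* If $d_B(T)\le\beta_1$, the Lemma applies. It brings the orbit back to $v=v_0$, with $\bar x$ in $J=[\pi+w,2\pi-\theta/2]$, and changes $d_B$ by a bounded factor. At that time $cv_0\le d_A\le2v_0$.

The repelling zero of $f_p$ is at $\pi+O(\delta)$, which lies below $J$. The equation $\dot x=f_p(x)$ therefore carries all of $J$ to within $r_0/4$ of $S(B)$ in a fixed time $T_*$, independent of $v_0$. The true motion satisfies $\dot{\bar x}=f_p(\bar x)+O(d_A+d_B+\varepsilon)$, and during this time the widths change by factors of at most $e^{CT_*}$.

We choose $v_0$ small after $T_*$, and then $\beta_1$ and $\varepsilon_0$ small. By Gronwall's inequality, the orbit then arrives in the box of $S(B)$ and begins a visit there. The width of the trailing group $A$ on arrival is bounded below by a positive constant.

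*Theorem 2.* On $W^u(S(A))$ we have $d_B\equiv0$, and the orbit starts with a visit to $S(A)$. After the transit, the leading group is a point cluster. The visit to $S(B)$ never ends, and (19) gives convergence. Orbits with distinct phases in $A$ exist, because $W^u(S(A))$ is tangent to all zero-sum displacements of $A$. They satisfy the hypothesis, since $Np_{\min}>1$.

*Theorem 3.* Let $e^{-\ell_n}$ be the width of the leading group at the start of visit $n$. Let $\varrho_n$ be $\varrho(p)$ for even $n$ and $\varrho(1-p)$ for odd $n$. Combining a visit with a transit gives

$$\ell_{n+1}=[\varrho_n+O(\varepsilon)]\ell_n+O(1)\qquad(n\ge1).\tag{22}$$

For $n=0$ the right side is a lower bound, since the trailing group may start out narrower.

We have $\varrho_n\ge1+c\delta$. If $\varepsilon_0$ is small and $\ell_0$ is large, then $\ell_n$ increases geometrically and the smallness condition for every transit is met. A small $\beta$ ensures that $\ell_0$ is large. This proves the first assertion. The second follows from (21) and (22), and the third from (20).

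Finally, (19), (20) and $\lambda_1+\lambda_2<0$ give $d_Ad_B\le Ce^{-\ell_n}$ during visit $n$. During the following transit, the narrow group has width at most $Ce^{-\ell_{n+1}}$. This proves the fourth assertion. ∎

## VI. Vector models with delayed coupling

Consider the system

$$\dot{\mathbf X}_i=\mathbf F(\mathbf X_i)+\frac KN\sum_j\mathbf G\big(\mathbf X_i(t),\mathbf X_j(t-\tau)\big),\tag{23}$$

with smooth $\mathbf F$ and $\mathbf G$. Assume that $\mathbf F$ has a hyperbolic attracting limit cycle $\mathbf X_0(\phi)$ of frequency $\omega$. Let $\mathbf Z(\phi)$ be the gradient of the asymptotic phase on the cycle. The usual phase coupling function [1] is
$$\Gamma(x)=\frac1{2\pi}\int_0^{2\pi}H(\phi+x,\phi)\,d\phi,\qquad H(\phi,\phi')=\mathbf Z(\phi)\cdot\mathbf G\big(\mathbf X_0(\phi),\mathbf X_0(\phi')\big).$$

To leading order, the delay shifts $\Gamma$ by $\omega\tau$ [3]. We show that the error in this approximation is a common field of the kind allowed in (9), so the conclusion holds for all time.

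**Theorem 4.** *Suppose that $\Gamma(x+\omega\tau)-\Gamma(\omega\tau)=a[1-\cos x+\delta h(x)]$, with $a>0$ and with $h,\delta,\beta$ as in Theorem 3. There is $K_0>0$, independent of $N$, with the following property. Let $0<K\le K_0$ and let (7) hold. Let $\mathbf X_i(t)=\mathbf X_0(\phi_i^0+\omega t)$ for $t\le0$, with distinct phases $\phi_i^0$ within $\beta/2$ of $S(A)$. Then the oscillators remain within $O(K)$ of the cycle. After a common $O(K)$ change of phase coordinate, they satisfy the conclusions of Theorem 3 in the time $aKt$, with $\varepsilon=O(K)$.*

*Proof.* Use the asymptotic phase $\phi$ [16] and a transverse coordinate $\mathbf r$ adapted to a Lyapunov norm. Each oscillator then obeys the same equations
$$\dot\phi=\omega+Kb(\phi,\mathbf r,t),\qquad \dot{\mathbf r}=\mathbf N(\phi,\mathbf r)+K\mathbf b_1(\phi,\mathbf r,t).$$
Here $\mathbf N(\phi,0)=0$, and the symmetric part of $\partial_{\mathbf r}\mathbf N$ is uniformly negative definite near the cycle. Hence $|\mathbf r_j|\le CK$ for all $t$. The functions $b$ and $\mathbf b_1$ are averages over the population, so their derivatives in $(\phi,\mathbf r)$ are bounded independently of $N$ and $t$.

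Transport the whole cycle by this flow. The resulting curve carries all the oscillators. As long as it is a graph $\mathbf r=\mathbf u(\phi,t)$, it satisfies
$$\mathcal D\mathbf u=\mathbf N(\phi,\mathbf u)+K\mathbf b_1,\qquad \mathcal D=\partial_t+(\omega+Kb)\partial_\phi,\qquad \mathbf u(\cdot,0)=0.$$
While $\|\mathbf u\|_{C^3}\le1$, differentiation gives, for $k=1,2,3$,
$$\mathcal D\,\partial_\phi^k\mathbf u=(\partial_{\mathbf r}\mathbf N)\,\partial_\phi^k\mathbf u+O\big(K+\|\mathbf u\|_{C^{k-1}}\big).$$
Integration along characteristics and induction on $k$ yield $\|\mathbf u\|_{C^3}\le CK$. For small $K$, the curve therefore remains such a graph forever.

We also have $\mathbf X_j(t-\tau)=\mathbf X_0(\phi_j(t)-\omega\tau)+O(K)$. The motion on the curve is thus
$$\dot\phi=\omega+\frac KN\sum_jH(\phi,\phi_j-\omega\tau)+O(K^2),$$
where the remainder is common to all oscillators and is $O(K^2)$ in $C^3$.

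The equation
$$\omega(\partial_\phi+\partial_{\phi'})\Xi=\Gamma(\phi-\phi'+\omega\tau)-H(\phi,\phi'-\omega\tau)$$
has a smooth periodic solution $\Xi(\phi,\phi')$, because its right side has zero mean on every line $\phi-\phi'=\text{const}$. For small $K$, the map
$$\psi=\phi+\frac KN\sum_j\Xi\big(\phi,\phi_j(t)\big)$$
is a diffeomorphism of the circle. It transforms the equation into
$$\dot\psi_i=\omega+\frac KN\sum_j\Gamma(\psi_i-\psi_j+\omega\tau)+O(K^2),$$
with a remainder of the same kind. In a rotating frame and in the time $aKt$, this is (9) with $\varepsilon=O(K)$. ∎

As an example, take $\Gamma(x)=-\sin x+r\sin(2x+\varphi)$ with $\cos\varphi<0$ and small $r>0$. Without delay, synchrony is stable. For $\omega\tau=\pi/2-r\zeta$ we obtain the form (6), with $\delta=r$ and
$$h_o=|\cos\varphi|\sin2x-\zeta\sin x+O(r).$$
Conditions (c) and (d) hold for each fixed $\zeta\in(0,2|\cos\varphi|)$ once $r$ is small. To leading order, synchrony in the reduced model loses stability at $\zeta=2|\cos\varphi|$. Increasing the delay past this point therefore produces perpetual slow switching in the full system (23), as proposed in Ref. [3].

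## VII. Conclusions

The heteroclinic loop proposed for the coupling function (1) exists in every sufficiently large population. The hypotheses (X) and (Y) previously used to derive it are false there, because the unstable manifolds also lead to saddles with other cluster sizes.

For nearly sinusoidal coupling, these extra saddles can delay a switch but cannot prevent it, provided that the initial phases are distinct. The reason is the bound (18). It shows that the narrow cluster emerges from a transit with its width changed by only a bounded factor, however long the transit lasts. This gives attraction uniformly in $N$, and the result carries over to delayed vector models.

The results have limits. The thresholds in $N$, $\delta$ and $K$ are not computed explicitly. For the specific function (1) we have proved existence of the loop, but not attraction. Theorem 4 concerns histories on the limit cycle and does not cover strongly nonsinusoidal coupling, such as that of the Hindmarsh–Rose example in Ref. [3]. Independent noise and heterogeneity destroy the common field on which the proofs rely, so the logarithmic law for the switching period [2,3] is not addressed here.
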